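\documentclass{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Ramsey numbers of trees versus bounded degree graphs and disjoint cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ramsey number of a tree versus an odd cycle is now known for all orders of the two graphs. We replace the cycle by an arbitrary graph $H$ of maximum degree $\Delta$ and determine $R(T,H)$ exactly for every tree $T$ with $|H|\ge 70(\Delta^2+1)|T|$. For connected $H$ the answer is $|H|+\sigma(T)-1$, where $\sigma(T)$ is the size of the smaller color class of $T$. The degrees of $T$ are unrestricted, $H$ may be an expander, and the linear dependence on $|T|$ is best possible. We also find the exact range in which Chv\'atal's tree--clique theorem extends to disjoint cliques: for every $r\ge 2$, all trees on $n\ge 2$ vertices satisfy $R(T,tK_r)=(r-1)(n-1)+t$ if and only if $n\ge 2t-1$.
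\end{abstract}

\maketitle

\section{Introduction}

For graphs $F$ and $H$, the Ramsey number $R(F,H)$ is the least $N$ such that every graph $G$ on $N$ vertices contains $F$ or has $H$ in its complement $\overline G$. One of the first exact results about these numbers is Chv\'atal's formula $R(T,K_r)=(r-1)(n-1)+1$, valid for every tree $T$ on $n$ vertices \cite{chvatal}. Burr placed it in a general setting. Write $|F|$ for the order of $F$, and $\sigma(F)$ for the least size of a color class in a proper coloring of $F$ with $\chi(F)$ colors.

\begin{theorem}[Burr \cite{burr81}]\label{thm:burr}
If $H$ is connected and $|H|\ge\sigma(F)$, then
$$R(F,H)\ge(\chi(F)-1)(|H|-1)+\sigma(F).$$
\end{theorem}

When equality holds, $H$ is called $F$-good. The basic problem is to decide which graphs are good and how large they have to be. Burr, Erd\H{o}s, Faudree, Rousseau and Schelp \cite{befrs82} asked for the order from which all trees are good for the odd cycle $C_m$. Brennan \cite{brennan} showed that it is linear in $m$. After further progress by Fan and Lin \cite{fanlin} and by Lin and You \cite{linyou}, among others, the problem was settled in the following form.

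\begin{theorem}[Huang, Zhang and Chen \cite{hzc}]\label{thm:hzc}
For every tree $T$ on $n\ge2$ vertices and every odd $m\ge3$,
$$R(T,C_m)=\max\{2n-1,\ m+\sigma(T)-1\}.$$
\end{theorem}

Thus either graph is good for the other once it is larger by a constant factor. We ask how much of this survives when the cycle is replaced by other graphs and the tree remains arbitrary.

Suppose first that the tree is the smaller graph. Burr et al.\ \cite{befrs85} proved that large connected graphs of limited degree are good for a fixed complete bipartite graph. Allen, Brightwell and Skokan \cite{abs} proved that large connected graphs of bounded degree and small bandwidth are good for any fixed graph. For long cycles, Haslegrave, Hyde, Kim and Liu \cite{hhkl} allow the smaller graph to have linear size when its chromatic number is bounded. Disconnected graphs obey a different formula. Let $\mathcal D(F)$ be the family of graphs $F-I$, where $I$ is an independent set of $F$. In a Ramsey number involving this family, any one member may be found.

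\begin{theorem}[Burr \cite{burr87}; Buci\'c and Sudakov \cite{bs}]\label{thm:bs}
There is a constant $C$ such that if $F$ has an edge, $K$ is connected and $t\ge2^{C\max\{|F|,|K|\}}$, then
$$R(F,tK)=t|K|+R(\mathcal D(F),K)-1.$$
\end{theorem}

Our main theorem covers connected and disconnected graphs together, with a threshold linear in the order of the tree. Let $F$ be a bipartite graph with an edge. Call a graph $A$, possibly with no vertices, \emph{$F$-admissible} if it contains no member of $\mathcal D(F)$. Such a graph has fewer than $\sigma(F)$ vertices, since $\mathcal D(F)$ contains the edgeless graph of order $\sigma(F)$. Let $h_H(A)$ be the largest order of a union of components of $H$, possibly empty, that embeds in $\overline A$. Set
$$\rho(F,H)=\max\{|A|-h_H(A): A\text{ is $F$-admissible}\},$$
so that $0\le\rho(F,H)\le\sigma(F)-1$. Finally, let $b(H)$ be the largest number of vertices in a ball of radius two in $H$. Note that $b(H)\le\Delta(H)^2+1$.

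\begin{theorem}\label{thm:main}
Let $T$ be a tree on $n\ge2$ vertices and let $H$ be any graph with $|H|\ge70\,b(H)\,n$. Then
$$R(T,H)=|H|+\rho(T,H).$$
\end{theorem}

\begin{corollary}\label{cor:main}
Let $T$ be a tree on $n\ge2$ vertices.
\begin{enumerate}
\item[(a)] If $H$ is connected and $|H|\ge70(\Delta(H)^2+1)n$, then $H$ is $T$-good, that is, $R(T,H)=|H|+\sigma(T)-1$.
\item[(b)] If $K$ is connected and $t\ge70n$, then $R(T,tK)=t|K|+R(\mathcal D(T),K)-1$.
\end{enumerate}
\end{corollary}

Part (a) extends the second term of Theorem~\ref{thm:hzc} to all connected graphs of bounded degree. For trees, part (b) replaces the exponential threshold of Theorem~\ref{thm:bs} by a linear one that does not depend on $K$. The hypothesis of Theorem~\ref{thm:main} is sharp up to the constant $70$. Indeed, let $T$ be a star on $n\ge3$ vertices and let $H=(n-2)K_r$ with $r\ge2$. Then $|H|=b(H)(n-2)$ and $\rho(T,H)=0$, while Theorem~\ref{thm:burr} gives $R(T,H)>|H|$.

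Suppose next that the tree is the larger graph. Montgomery, Pavez-Sign\'e and Yan \cite{mpy} proved a linear goodness threshold for trees of bounded degree versus graphs of bounded chromatic number. Without the degree bound the other graph must be restricted, since large stars are not even $C_4$-good. The case closest to Chv\'atal's theorem is that of $t$ disjoint cliques. Hu and Peng \cite{hupeng} showed that all trees on at least three vertices are $2K_r$-good. Luo and Peng \cite{luopeng} showed that all trees that are large enough in terms of $t$ and $r$ are $tK_r$-good, and Zhang and Chen \cite{zhangchen} extended this to sparse connected graphs. We determine the exact threshold for trees, which is independent of $r$.

\begin{theorem}\label{thm:cliques}
Let $n,r\ge2$ and $t\ge1$. The equality
$$R(T,tK_r)=(r-1)(n-1)+t$$
holds for every tree $T$ on $n$ vertices if and only if $n\ge2t-1$.
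\end{theorem}

Brennan \cite{brennan} also suggested studying sparse graphs other than trees. Our proof of Theorem~\ref{thm:main} gives the following result in that direction.

\begin{theorem}\label{thm:bip}
For every $D\ge1$ there is a constant $C$ with the following property. If $F$ is a bipartite graph with an edge, $\Delta(F),\Delta(H)\le D$ and $|H|\ge C|F|$, then $R(F,H)=|H|+\rho(F,H)$.
\end{theorem}

Section~2 contains the lemmas, and Sections~3 and~4 prove the theorems. The extremal graph for Theorem~\ref{thm:main} is an admissible graph completely joined to a large independent set. The proof looks for this shape in an arbitrary $T$-free graph: the vertices that we are unable to use in a copy of $H$ will induce an admissible graph.

\section{Preliminaries and Lemmas}

We write $N_G(v)$ and $N_G[v]$ for the open and closed neighborhoods of $v$ in $G$. As usual, $\delta(G)$, $\Delta(G)$ and $\alpha(G)$ are the minimum degree, maximum degree and independence number, and $G[S]$ is the subgraph induced by $S$. A set $S$ \emph{dominates} a set $W$ if each vertex of $W$ has a neighbor in $S$. The first lemma is standard.

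\begin{lemma}\label{lem:greedy}
A rooted tree with at most $\delta(G)$ edges embeds in $G$ with its root at any prescribed vertex. Consequently, if $G$ does not contain some tree on $n\ge2$ vertices, then every nonempty subgraph of $G$ has a vertex of degree at most $n-2$, and $G$ is $(n-1)$-colorable.
\end{lemma}

\begin{proof}
Embed each vertex after its parent. The image of the parent always has an unused neighbor. The last assertion follows by greedy coloring.
\end{proof}

The next lemma gives the lower bounds and evaluates $\rho$. Its construction is the one behind Theorem~\ref{thm:bs}.

\begin{lemma}\label{lem:lower}
Let $F$ be a bipartite graph with an edge and let $|H|\ge\sigma(F)$. Then $R(F,H)\ge|H|+\rho(F,H)$. If $H$ is connected, then $\rho(F,H)=\sigma(F)-1$. If $H=tK$ with $K$ connected, then $\rho(F,H)=R(\mathcal D(F),K)-1$.
\end{lemma}

\begin{proof}
Let $A$ be $F$-admissible, and join it completely to an independent set of size $|H|-h_H(A)-1$. A copy of $F$ would meet $A$ in a member of $\mathcal D(F)$, so there is none. The complement is the disjoint union of $\overline A$ and a clique. A copy of $H$ in it would have at most $h_H(A)$ vertices in $\overline A$, and the clique is too small for the rest. Hence $R(F,H)\ge|H|+|A|-h_H(A)$.

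If $H$ is connected, then $h_H(A)=0$ for every admissible $A$. The edgeless graph of order $\sigma(F)-1$ is admissible, so $\rho(F,H)=\sigma(F)-1$.

Let $H=tK$. Given an admissible $A$, delete the vertices of a largest family of disjoint copies of $K$ in $\overline A$. Since $|A|<|H|$, this deletes exactly $h_H(A)$ vertices. It leaves an admissible graph with no $K$ in its complement. Thus $\rho(F,H)$ is the largest order of such a graph, which is $R(\mathcal D(F),K)-1$.
\end{proof}

For a vertex $y$ of $G$, let $\kappa_G(y)$ be the maximum of $\delta(G')+1$ over all subgraphs $G'$ of $G$ that contain $y$. We need the following variant of the Caro--Wei bound.

\begin{lemma}\label{lem:cw}
For every $Y\subseteq V(G)$ we have $\sum_{y\in Y}1/\kappa_G(y)\le\alpha(G[Y])$.
\end{lemma}

\begin{proof}
We use induction on $|Y|$, the empty set being trivial. Let $v$ have minimum degree $\delta$ in $G[Y]$. Every $y\in Y$ has $\kappa_G(y)\ge\delta+1$, so the $\delta+1$ vertices of $Y\cap N_G[v]$ contribute at most $1$ to the sum. By induction, the others contribute at most $\alpha(G[Y\setminus N_G[v]])\le\alpha(G[Y])-1$.
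\end{proof}

The next lemma is the source of the linear threshold. It builds $T$ from a copy of $T-I$ whose vertices have no large independent sets among their non-neighbors. The copy need not extend directly, because the neighbors of a vertex of $I$ may have images with no common neighbor. In that case we discard parts of the copy and embed them again in a dense part of the graph.

\begin{lemma}\label{lem:key}
Let $T$ be a tree on $n\ge2$ vertices, let $I$ be an independent set of $T$, and let $\psi$ be an embedding of $T-I$ in a graph $G$. Let $s\ge1$, and let $W$ be a set of at least $(2s+1)n$ vertices outside the image of $\psi$. Suppose that $\alpha(G[W\setminus N_G(x)])\le s$ for every $x$ in the image of $\psi$. Then $G$ contains $T$.
\end{lemma}

\begin{proof}
Suppose that $G$ is $T$-free. By Lemma~\ref{lem:greedy} it is $(n-1)$-colorable, so each vertex in the image of $\psi$ has at most $s(n-1)$ non-neighbors in $W$.

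Root $T$ anywhere. In a partial embedding of $T$, call an embedded vertex $a\notin I$ \emph{anchored} if its image is $\psi(a)$. Starting from the empty embedding, we embed a growing subtree that contains the root, subject to two conditions:
\begin{enumerate}
\item[(i)] every embedded vertex is anchored or has its image in $W$;
\item[(ii)] every embedded vertex with a child that is not embedded is anchored.
\end{enumerate}
It suffices to show that such an embedding can be enlarged whenever it does not cover $T$.

Let $v$ be the root if nothing is embedded. Otherwise let $v$ be a vertex that is not embedded but whose parent $a$ is; then $a$ is anchored. If $v\notin I$, map $v$ to $\psi(v)$. This vertex is unused by (i), and it is adjacent to $\psi(a)$ when $a$ exists.

Now let $v\in I$. Let $W'$ be the set of unused neighbors of $\psi(a)$ in $W$, or let $W'=W$ if $v$ is the root. Then
$$|W'|\ge(2s+1)n-s(n-1)-(n-1)>sn.$$
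Let $c_1,\dots,c_k$ be the children of $v$, none of which is in $I$. Let $n_i$ be the order of the subtree $T_i$ formed by $c_i$ and its descendants. Put $Y_i=W'\setminus N_G(\psi(c_i))$ and $\kappa=\kappa_{G[W']}$. By Lemma~\ref{lem:cw},
$$\sum_{y\in W'}\frac1{\kappa(y)}\sum_{i:\,y\in Y_i}n_i=\sum_{i=1}^k n_i\sum_{y\in Y_i}\frac1{\kappa(y)}\le s\sum_{i=1}^kn_i<|W'|.$$
Hence some $y\in W'$ satisfies $\sum_{i:\,y\in Y_i}n_i\le\kappa(y)-1$. The left side is the number of edges of the tree formed by $v$ and those $T_i$ with $y\in Y_i$. Since $y$ lies in a subgraph of $G[W']$ with minimum degree $\kappa(y)-1$, Lemma~\ref{lem:greedy} embeds this tree in $G[W']$ with $v$ mapped to $y$. For every other $i$, the vertex $\psi(c_i)$ is unused and adjacent to $y$, and we map $c_i$ to it. Conditions (i) and (ii) still hold.
\end{proof}

The last lemma is used only for Theorem~\ref{thm:bip}.

\begin{lemma}[Fox and Sudakov \cite{fs}]\label{lem:fs}
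For every $D\ge1$ and $\varepsilon>0$ there is $L\ge1$ with the following property. If $F$ is bipartite and $\Delta(F)\le D$, then every graph with $M\ge L|F|$ vertices and at least $\varepsilon\binom M2$ edges contains $F$.
\end{lemma}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:bip}}

Fix positive integers $b$ and $d$. Let $G$ be a graph on $N\ge70bd$ vertices in which every nonempty subgraph has a vertex of degree less than $d$.

The plan is as follows. Known packing theorems for degenerate graphs, such as \cite{bkn}, need a bound on the maximum degree, and $G$ may have vertices adjacent to almost everything. We try to give each vertex of very large degree a private independent set of non-neighbors. The vertices for which this fails form a set $X$, to which Lemma~\ref{lem:key} applies. We then show that all the other vertices can be used in a single copy of $H$ in $\overline G$. Those of large degree are placed first, and the copy is completed by the switching argument of Sauer and Spencer \cite{ss}.

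Call a vertex of $G$ \emph{light} if its degree is at most $8d$, \emph{heavy} if its degree exceeds $N/8$, and \emph{medium} otherwise. Note that $N/8>8d$. The degrees of $G$ sum to less than $2dN$. Hence fewer than $16d$ vertices are heavy, and fewer than $N/4$ are not light.

Consider the heavy vertices $x$ one at a time. If the light non-neighbors of $x$ that are not yet reserved contain an independent set of size $2b$, reserve one such set and call it $I_x$. Otherwise put $x$ into $X$. Let $W$ be the set of light vertices that are never reserved. Then
\begin{equation}\label{eq:W}
|W|\ge\frac{3N}4-32bd\ge\frac N4,\qquad \alpha(G[W\setminus N_G(x)])\le2b-1\quad\text{for all }x\in X.
\end{equation}

Let $H'$ be any graph with $b(H')\le b$ and $|H'|\le N-|X|$. We show that $\overline{G-X}$ contains $H'$. By adding isolated vertices, we may assume that $|H'|=N-|X|>N-16d$. Call the vertices of $H'$ \emph{sites}, and let $B(u)$ be the ball of radius two about a site $u$. Each site lies in at most $b$ of these balls and has fewer than $b$ neighbors. We place the vertices of $G-X$ on distinct sites. A \emph{conflict} is an edge of $H'$ whose ends hold adjacent vertices of $G$. We need a complete placement with no conflict.

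\begin{claim}\label{cl:heavy}
The heavy vertices outside $X$ can be placed, and all sites adjacent to theirs filled with light vertices, without creating a conflict.
\end{claim}

\begin{proof}
Treat these heavy vertices $x$ in turn. We look for a site $u$ such that
\begin{enumerate}
\item[(a)] no site of $B(u)$ holds a heavy vertex;
\item[(b)] $G$ has at most $b$ edges between $I_x$ and the vertices already placed on $B(u)$.
\end{enumerate}
Fewer than $16bd$ sites violate (a). At most $2b\cdot8d$ edges of $G$ meet $I_x$, and each is counted in (b) for at most $b$ sites. So at most $16bd$ sites violate (b). Since $N-16d>32bd$, a suitable $u$ exists.

Every filled site is within distance one of a site holding a heavy vertex. By (a), the sites of $N_{H'}[u]$ are therefore empty. By (b), at least $b$ vertices of $I_x$ have no neighbor among the vertices placed on $B(u)$. Put $x$ on $u$, and fill $N_{H'}(u)$ with such vertices of $I_x$. There is no conflict inside $N_{H'}[u]$, because $I_x\cup\{x\}$ is independent. Every other edge of $H'$ that meets $N_{H'}[u]$ joins $N_{H'}(u)$ to $B(u)\setminus N_{H'}[u]$, and our choice of vertices prevents a conflict there.
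\end{proof}

\begin{claim}\label{cl:medium}
The placement extends to all medium vertices without a conflict, in such a way that for every site $w$ the medium vertices on $N_{H'}(w)$ have total degree at most $N/4$ in $G$.
\end{claim}

\begin{proof}
Order the medium vertices so that each has fewer than $d$ earlier medium neighbors. We put each one, say $z$, on an empty site $u$ such that
\begin{enumerate}
\item[(a)] no site of $B(u)$ holds a heavy vertex;
\item[(b)] no site adjacent to $u$ holds a medium neighbor of $z$;
\item[(c)] the medium vertices already on $B(u)$ have total degree at most $N/8$.
\end{enumerate}
Condition (a) excludes at most $16bd$ sites, including all those filled in Claim~\ref{cl:heavy}. Condition (b) excludes at most $bd$ sites, and (c) excludes at most $b\cdot2dN/(N/8)=16bd$. Fewer than $N/4$ sites hold medium vertices. Since $N/4+33bd<N-16d$, there is a choice for $u$.

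By (a), no neighbor of $u$ was filled in Claim~\ref{cl:heavy}. Together with (b), this shows that no conflict arises. Now fix a site $w$, and consider the last medium vertex placed on a site $u\in N_{H'}(w)$, if there is one. Its degree is at most $N/8$. Since $N_{H'}(w)\subseteq B(u)$, the earlier ones have total degree at most $N/8$ by (c).
\end{proof}

\begin{claim}\label{cl:pack}
The graph $\overline{G-X}$ contains $H'$.
\end{claim}

\begin{proof}
Call the sites that are still empty \emph{free}. All vertices that remain to be placed are light. At most $16bd$ light vertices have been placed, so there are at least $3N/4-16bd$ free sites. Fill them with the remaining vertices so that the number of conflicts is as small as possible, and write $f(u)$ for the vertex on site $u$.

Suppose that there is a conflict. One of its ends is a free site $w$. We look for a free site $w'\notin N_{H'}[w]$ such that, in $G$,
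\begin{enumerate}
\item[(a)] $f(w')$ has no neighbor in $f(N_{H'}(w))$;
\item[(b)] $f(w)$ has no neighbor in $f(N_{H'}(w'))$.
\end{enumerate}
As $w$ is free, $f(N_{H'}(w))$ contains no heavy vertex. By Claim~\ref{cl:medium}, condition (a) therefore excludes at most $N/4+8bd$ sites. As $f(w)$ is light, (b) excludes at most $8bd$ sites. Together with $N_{H'}[w]$, at most $N/4+17bd$ sites are excluded. This is less than $3N/4-16bd$, because $N\ge70bd$. So $w'$ exists. After exchanging $f(w)$ and $f(w')$, there is no conflict at $w$ or $w'$, and all other edges are unaffected. This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Lemma~\ref{lem:lower}. Let $G$ be a $T$-free graph on $N=|H|+\rho(T,H)$ vertices. By Lemma~\ref{lem:greedy}, the construction above applies with $b=b(H)$ and $d=n$. We have $|W|\ge N/4\ge(4b-1)n$. If $G[X]$ contained a member of $\mathcal D(T)$, then \eqref{eq:W} and Lemma~\ref{lem:key} with $s=2b-1$ would give a copy of $T$. Hence $G[X]$ is $T$-admissible.

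By the definition of $\rho$, some union $H_0$ of components of $H$ embeds in $\overline{G[X]}$ and satisfies $|X|-|H_0|\le\rho(T,H)$. Then $H'=H-V(H_0)$ has at most $N-|X|$ vertices and $b(H')\le b$. It embeds in $\overline{G-X}$ by Claim~\ref{cl:pack}. No edge of $H$ joins $H_0$ to $H'$, so $\overline G$ contains $H$.
\end{proof}

Corollary~\ref{cor:main} follows from the values of $\rho$ in Lemma~\ref{lem:lower} and the bounds $b(H)\le\Delta(H)^2+1$ and $b(tK)\le|K|$.

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Put $b=D^2+1$ and $\varepsilon=1/(140bD)$. Take $L$ from Lemma~\ref{lem:fs} and let $C=L/\varepsilon$. Again only the upper bound is needed. Let $G$ be an $F$-free graph on $N=|H|+\rho(F,H)$ vertices, and put $d=\lceil\varepsilon N\rceil\le2\varepsilon N$. Then $70bd\le N$. A subgraph of minimum degree at least $d$ would have $M>\varepsilon N\ge L|F|$ vertices and at least $\varepsilon\binom M2$ edges, so it would contain $F$. Hence the construction above applies, and $G$ is $d$-colorable.

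By \eqref{eq:W}, each $x\in X$ has at most $2bd\le N/(35D)$ non-neighbors in $W$. So any $D$ or fewer vertices of $X$ have at least $N/4-N/35\ge|F|$ common neighbors in $W$. A copy of a member of $\mathcal D(F)$ in $G[X]$ would thus extend greedily to a copy of $F$. Therefore $G[X]$ is $F$-admissible, and we finish as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:cliques}}

Fix $r\ge2$ and put $s=r-1$. A \emph{tile} of a graph $G$ is an independent set of size $r$, and a \emph{tiling} is a family of disjoint tiles. Let $\nu(G)$ be the largest size of a tiling. Thus $\overline G$ contains $tK_r$ exactly when $\nu(G)\ge t$.

Chv\'atal's theorem can be proved by removing a maximal independent set, which has at most $s$ vertices and dominates the rest of the graph, and using it to attach one leaf. In the presence of tiles, we instead find $a+1$ dominating sets of size at most $s$ at the cost of $a$ tiles and at most $s$ further vertices, for some $a\ge1$. The tree may have too few leaves for all these sets, so we also use them for internal vertices.

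We begin with the necessity of the condition $n\ge2t-1$.

\begin{claim}\label{cl:nec}
If $T$ is a tree on $n\ge2$ vertices and $t>\alpha(T)$, then $R(T,tK_r)>s(n-1)+t$.
\end{claim}

\begin{proof}
Join a clique of order $n-\alpha(T)-1$ completely to an independent set $Y$ of size $2t-1$, and add $r-2$ disjoint copies of $K_{n-1}$. A copy of $T$ would avoid the added cliques and would have more than $\alpha(T)$ vertices in $Y$, so there is none. Every tile has at least two vertices in $Y$, so there are no $t$ disjoint tiles. The graph has $s(n-1)+2t-1-\alpha(T)\ge s(n-1)+t$ vertices.
\end{proof}

If $n\le2t-2$, then the claim applies to the path on $n$ vertices. If $n\ge2t-1$, then Theorem~\ref{thm:burr} gives $R(T,tK_r)\ge s(n-1)+t$, and it remains to prove the upper bound. The next claim supplies the dominating sets. It shifts vertices along a chain of tiles, as in Kierstead and Kostochka's proof \cite{kk} of the Hajnal--Szemer\'edi theorem. We grow the chains from two starting points in order to guarantee that $a\ge1$.

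\begin{claim}\label{cl:layer}
If $\nu(G)\ge1$, then there are an integer $a\ge1$ and a set $A\subseteq V(G)$ with $|A|\le s(a+1)+a$ such that
\begin{enumerate}
\item[(i)] $A$ contains $a$ disjoint tiles;
\item[(ii)] $A$ contains $a+1$ disjoint sets of size at most $s$, each dominating $V(G)\setminus A$.
\end{enumerate}
\end{claim}

\begin{proof}
Deleting a tile lowers $\nu$. Take a minimal subset of a tile whose deletion lowers $\nu$, and write it as $U\cup\{y_1\}$ with $y_1\notin U$. Then $U$ is independent and some maximum tiling of $G$ avoids it, but no maximum tiling avoids $U\cup\{y_1\}$.

Choose a maximum tiling $\mathcal M$ and an independent set $S_0\supseteq U$ avoided by $\mathcal M$ so that $|S_0|$ is as large as possible over all such pairs. Since $\mathcal M$ is maximum, $|S_0|\le s$. Let $Z_1$ be the tile of $\mathcal M$ that contains $y_1$, and put $S_1=Z_1\setminus\{y_1\}$.

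Suppose that $Z_1,\dots,Z_{j-1}$ have been chosen. If another tile of $\mathcal M$ contains a vertex with no neighbor in $S_i$ for some $0\le i<j$, call the tile $Z_j$ and the vertex $y_j$. Put $S_j=Z_j\setminus\{y_j\}$, and call one such $i$ the \emph{predecessor} of $j$. Let the process stop after $Z_a$, and set
$$A=S_0\cup Z_1\cup\dots\cup Z_a.$$
The bound on $|A|$ and property (i) are clear. By the stopping rule, each of $S_0,\dots,S_a$ dominates the tiles of $\mathcal M$ outside $A$.

It remains to consider a vertex $u\notin A$ that is not covered by $\mathcal M$. It has a neighbor in $S_0$, by the maximality of $|S_0|$. Suppose that it has none in $S_j$ for some $j\ge1$. Follow predecessors to obtain $j=j_1>j_2>\dots>j_\ell\ge1$, where either $j_\ell=1$ or $j_\ell$ has predecessor $0$. Replace the tiles $Z_{j_1},\dots,Z_{j_\ell}$ by
$$S_{j_1}\cup\{u\},\quad S_{j_2}\cup\{y_{j_1}\},\quad\dots,\quad S_{j_\ell}\cup\{y_{j_{\ell-1}}\}.$$
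This gives a maximum tiling that avoids $S_0\cup\{y_{j_\ell}\}$. If $j_\ell=1$, it avoids $U\cup\{y_1\}$, which is impossible. Otherwise $S_0\cup\{y_{j_\ell}\}$ is independent, contrary to the choice of $S_0$. This proves (ii).
\end{proof}

Next we choose the vertices of the tree that will be mapped into these sets.

\begin{claim}\label{cl:subtree}
Let $1\le a\le k$, and let $T$ be a tree on $n\ge2k+1$ vertices with color classes $P$ and $Q$, where $|Q|\ge|P|$. Then $T$ has a subtree $T'$ with $|T'|\ge2(k-a)+1$ that omits exactly $a+1$ vertices of $Q$ and contains all neighbors of each of its vertices in $Q$.
\end{claim}

\begin{proof}
Start with a single vertex of $P$. At each step, add a vertex of $Q$ adjacent to the current subtree together with all its other neighbors, choosing a non-leaf of $T$ whenever possible. Every edge leaving the current subtree has its outer end in $Q$, so a step is possible until $Q$ is exhausted. Since $|Q|\ge k+1$, we may stop after $|Q|-a-1\ge k-a$ steps.

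If no leaf was chosen, then each step added at least two vertices, and $|T'|\ge2(k-a)+1$. Suppose that a leaf was chosen. At that moment the subtree contained all of $P$, since a path to a missing vertex of $P$ would leave the subtree through a non-leaf in $Q$. Hence $|T'|=n-a-1\ge2k-a\ge2(k-a)+1$.
\end{proof}

\begin{claim}\label{cl:upper}
Let $k\ge0$ and let $T$ be a tree on $n\ge2k+1$ vertices. If $\nu(G)\le k$ and $|G|\ge s(n-1)+k+1$, then $G$ contains $T$.
\end{claim}

\begin{proof}
We use induction on $k$. The case $n=1$ is trivial, so let $n\ge2$. If $\nu(G)=0$, then $\alpha(G)\le s$ and $|G|>s(n-1)$. So $G$ is not $(n-1)$-colorable, and it contains $T$ by Lemma~\ref{lem:greedy}.

Otherwise take $a$ and $A$ from Claim~\ref{cl:layer}. Then $1\le a\le k$ and $\nu(G-A)\le k-a$. Take $P$, $Q$ and $T'$ from Claim~\ref{cl:subtree}, and root $T$ at a vertex of $T'$. Put $Q_0=Q\setminus V(T')$ and $P_0=P\setminus V(T')$. Every vertex of $P_0$ has its parent in $Q_0$. Since $|Q_0|=a+1$, we may label the dominating sets of Claim~\ref{cl:layer} as $S_v$ for $v\in Q_0$.

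We now reserve a set $S_c$ for each $c\in P_0$, treating descendants before ancestors. Start with the pool $V(G)\setminus A$. When we reach $c$, with parent $v$, consider the vertices of $S_v$ that have a neighbor in the current pool, and select one such neighbor for each. Let $S_c$ be the set of selected vertices, and remove it from the pool. Note that $|S_c|\le s$. The final pool $W$ therefore satisfies
$$|W|\ge s(n-1)+k+1-s(a+1)-a-s|P_0|=s(|T'|-1)+(k-a)+1.$$
By induction, with $k-a$ in place of $k$, the graph $G[W]$ contains $T'$.

We extend this copy away from the root, mapping each $w\in P_0\cup Q_0$ into $S_w$. These sets are disjoint from each other and from $W$, so the map will be injective. Let $v\in Q_0$ be a vertex that is not yet embedded and whose parent $p$ is already mapped to a vertex $x$. Then $x\in W$, or else $p\in P_0$ and $x\in S_p$. In both cases $x\notin A$, so $x$ has a neighbor $z\in S_v$. Map $v$ to $z$.

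Let $c$ be a child of $v$. When $S_c$ was chosen, $x$ was still in the pool, because descendants were treated before ancestors. So $z$ had a neighbor in the pool at that time, and hence has one in $S_c$. Map $c$ to this neighbor. Repeating these steps embeds all of $T$.
\end{proof}

Claim~\ref{cl:upper} with $k=t-1$ gives $R(T,tK_r)\le s(n-1)+t$ whenever $n\ge2t-1$. The proof of Theorem~\ref{thm:cliques} is complete.

\section{Conclusions and Future Work}

Two questions remain. The first concerns the dependence on $\Delta=\Delta(H)$ in Corollary~\ref{cor:main}(a). A connected graph of maximum degree $\Delta$ may contain $K_\Delta$, so by Chv\'atal's theorem the threshold is at least of order $\Delta n$. Theorem~\ref{thm:main} attains this order when $b(H)=O(\Delta)$, for example for powers of paths and cycles, but in general it gives $O(\Delta^2n)$. We do not know whether $O(\Delta n)$ always suffices.

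The second concerns disjoint cliques. Our results determine $R(T,tK_r)$ for all trees and all $r$, except when $(n+1)/2<t<70n$. We conjecture that Claim~\ref{cl:nec} is sharp for each individual tree, so that $R(T,tK_r)=(r-1)(n-1)+t$ if and only if $t\le\alpha(T)$. Theorem~\ref{thm:cliques} proves this when $\alpha(T)=\lceil n/2\rceil$, and for stars it is the Hajnal--Szemer\'edi theorem \cite{hs}.

\end{document}
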